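\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{frontmatter}
\title{Weyl--Heisenberg SICs are roux only in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

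\begin{abstract}
A SIC is a set of $d^2$ equiangular lines in $\C^d$. Hoggar's SIC in $\C^8$ comes from a roux scheme, which has raised the hope that roux schemes give SICs in further dimensions. Every other known SIC is an orbit of the Weyl--Heisenberg group. We prove that if the normalised triple products of a Weyl--Heisenberg SIC are roots of unity, as they must be for a roux, then $d\le 3$. The proof rests on a congruence: whenever these products are algebraic integers, two of the lines coincide modulo any given prime ideal dividing $d$. For an arbitrary group acting regularly on the lines, we show that roots of unity of a fixed order occur in only finitely many dimensions, and that for $d>2$ fourth roots of unity give only Hoggar's scheme.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Lines in $\C^d$ are \emph{equiangular} if every two of them meet at the same angle. There can be no more than $d^2$ such lines, and a set attaining this bound is called a \emph{SIC}, after its use as a symmetric informationally complete measurement in quantum theory. Throughout we assume $d\ge2$ and put $t=\sqrt{d+1}$. The lines of a SIC have spanning vectors $x_1,\dots,x_{d^2}$ with
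\begin{equation}\label{eq:norm}
\ip{x_i}{x_i}=t,\qquad |\ip{x_i}{x_j}|=1\quad(i\ne j),
\end{equation}
and we always choose them in this way. Inner products are linear in the first argument.

\begin{dfn}
The \emph{phases} of a SIC are the numbers
\[
\theta(i,j,l)=\ip{x_i}{x_j}\ip{x_j}{x_l}\ip{x_l}{x_i}\qquad(i,j,l\text{ distinct}).
\]
\end{dfn}

The phases have modulus $1$ and depend only on the lines. For the $64$ lines in $\C^8$ found by Hoggar \cite{Hoggar} they are fourth roots of unity, and four vectors from each line form an association scheme, known as \emph{Hoggar's scheme}. This is an instance of the roux schemes of Iverson and Mixon \cite{IM}, which generalise abelian distance-regular antipodal covers of complete graphs (DRACKNs). Each roux scheme produces equiangular lines whose phases are roots of unity. Roux SICs are known for $d=2$, $3$ and $8$.

It is natural to ask whether this list continues, since that would give a combinatorial source of SICs. Coutinho, Godsil, Shirazi and Zhan \cite{CGSZ} determined the parameters of the DRACKNs which would give SICs. Iverson and Mixon showed that DRACKNs give none for $d>3$ and proposed roux in their place \cite{IM,Iverson}. Gavrilyuk, Lansdown, Munemasa and Suda \cite{GLMS} proved that Hoggar's scheme is determined by its parameters, and expressed the hope that it belongs to a family. The dimensions $2$, $3$, $8$ also appear in two classifications by symmetry. Godsil and Roy \cite{GR} showed that an orbit of a multi-qubit Pauli group can be a SIC only for $d=2,8$, and Zhu \cite{Zhu} showed that doubly transitive SICs exist only for $d=2,3,8$.

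Neither classification covers the main case, because every known SIC apart from Hoggar's is an orbit of the Weyl--Heisenberg group. For $d>3$ the phases of such a SIC are conjectured to be algebraic units, connected with class fields of $\Q(\sqrt{(d-3)(d+1)})$ \cite{AFMY1,AFMY2}. There has been great progress on constructions from Stark units and finite quantum dilogarithms \cite{AFK1,RW,AFK2}. However, as far as we know, it has not been shown that every Weyl--Heisenberg SIC arises from them, so they leave room for further examples of a combinatorial kind.

In this paper we close that possibility for roux. Our main result, Theorem~\ref{thm:main}, is that \emph{a Weyl--Heisenberg SIC whose phases are all roots of unity has $d=2$ or $d=3$}. No bound is assumed on the orders of the roots of unity, and the proof uses neither conjectures nor a computer.

In Section~\ref{sec:reduction} we reduce a SIC with integral phases modulo a prime dividing $d$, and show that two of its lines become equal. This is the key step. In Section~\ref{sec:WH} we deduce the main result. We also show that a Weyl--Heisenberg SIC with $d>3$ which satisfies the unit conjecture cannot be defined over a cyclotomic field.

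Finally, in Section~\ref{sec:other} we consider other groups acting regularly on the lines. Phases of bounded order then occur in only finitely many dimensions, and for $d>2$ fourth roots of unity lead only to Hoggar's scheme. We do not settle the question for SICs with no symmetry, for which we prove only that a roux SIC with $d>3$ has even dimension.

\section{Background}

\subsection{Phases and roux}

The following identities are well known; see \cite{RBSC,ABFG}. We include the short proof.

\begin{lem}\label{lem:moments}
For any two lines $i\neq j$ of a SIC,
\[
\sum_{l\ne i,j}\theta(i,j,l)=(d-2)t,\qquad \sum_{l\ne i,j}\theta(i,j,l)^2=-2.
\]
\end{lem}

\begin{proof}
For $k=1,2$, the Hermitian operator $M_k=\sum_l (x_lx_l^*)^{\otimes k}$ acts on $\mathrm{Sym}^k\C^d$. It satisfies $\tr M_k=d^2t^k$ and $\tr M_k^2=d^2(t^{2k}+d^2-1)$, so
\[
(\tr M_k)^2=\dim(\mathrm{Sym}^k\C^d)\tr M_k^2 .
\]
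Hence $M_k$ is scalar, namely $M_1=dt$ and $M_2=2d$. Now expand $\ip{M_kx_j^{\otimes k}}{x_i^{\otimes k}}\ip{x_i}{x_j}^k$. The terms $l=i$ and $l=j$ each contribute $t^k$, and the others contribute $\theta(i,j,l)^k$.
\end{proof}

Part (i) of the next lemma plays these two sums against each other, in the spirit of the result of Iverson and Mixon on DRACKNs. It will matter that only one pair of lines is involved.

\begin{lem}\label{lem:pair}
Fix two lines $i\ne j$ of a SIC and a sign $\epsilon=\pm1$.
\begin{enumerate}
\item If every $\epsilon\theta(i,j,l)$ is a root of unity of odd order, then $d=3$.
\item If every $\epsilon\theta(i,j,l)$ is a root of unity of $2$-power order and $d$ is a power of $2$, then $d\in\{2,8\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Some field automorphism squares every root of unity of odd order. By Lemma~\ref{lem:moments} it maps $\epsilon(d-2)t$ to $-2$. Thus $(d-2)^2(d+1)=4$, that is, $d^2(d-3)=0$.

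(ii) If $d>2$, then $t$ lies in a cyclotomic field of $2$-power conductor. The only possible real quadratic subfield is $\Q(\sqrt2)$, and $d+1$ is odd, so $t$ is an integer. Then $t-1$ and $t+1$ are both powers of $2$, and $t=3$.
\end{proof}

Let $A$ be a finite abelian group. An $n\times n$ matrix $\mathsf B$ over $\C[A]$ is a \emph{roux matrix} if it has zero diagonal, its other entries lie in $A$ and satisfy $\mathsf B_{ji}=\mathsf B_{ij}^{-1}$, and
\begin{equation}\label{eq:roux}
\mathsf B^2=(n-1)\mathsf I+\sum_{a\in A}c_a\,a\mathsf B
\end{equation}
for some numbers $c_a$, the \emph{roux parameters} (see \cite[Lemma 2.3]{IM}). Applying the regular representation of $A$ to the entries of the matrices $a\mathsf I$ and $a\mathsf B$ gives the adjacency matrices of the corresponding \emph{roux scheme}.

The \emph{signature matrix} $\mathsf S$ of a SIC has zero diagonal and off-diagonal entries $\ip{x_i}{x_j}$. The SIC is \emph{roux} if, for some choice of the vectors, $\mathsf S$ is obtained by evaluating a roux matrix at a character of $A$. In this case the phases are roots of unity, and \eqref{eq:roux} shows that the multiset $\{\theta(i,j,l)\}_l$ is the same for all ordered pairs $(i,j)$. Consequently $m_k=\sum_l\theta(i,j,l)^k$ is a real constant. For any choice of the vectors, the entrywise power $\mathsf S^{\circ k}$ then satisfies
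\begin{equation}\label{eq:power}
(\mathsf S^{\circ k})^2=m_k\mathsf S^{\circ k}+(d^2-1)\mathsf I\qquad(k\ge1).
\end{equation}

\subsection{Covariant SICs}

Let $\Gamma$ be a finite group of unitary matrices permuting the lines of a SIC $\cL$, and let $G$ be the quotient of $\Gamma$ by its subgroup of scalars. If $G$ acts regularly on $\cL$, we say that $\cL$ is \emph{$G$-covariant}. A \emph{Weyl--Heisenberg SIC} is one for which, in some orthonormal basis $(e_j)_{j\in\Z_d}$, we may take $\Gamma=\langle X,Z\rangle$ with
\[
Xe_j=e_{j+1},\qquad Ze_j=e^{2\pi ij/d}e_j .
\]
Here $G\cong\Z_d^2$.

The matrices $x_ix_i^*$ form a basis of $M_d(\C)$. If $h\in\Gamma$, then conjugation by $h$ permutes this basis, so $h$ fixes exactly $|\tr h|^2$ lines. Thus for a $G$-covariant SIC,
\begin{equation}\label{eq:trace}
\tr h=0\quad\text{for all non-scalar }h\in\Gamma.
\end{equation}
In particular, representatives of the $d^2$ elements of $G$ form an orthogonal basis of $M_d(\C)$.

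Put $x=x_1$ and define
\[
F(h)=\ip{hx}{x}\qquad(h\in\Gamma).
\]
Then $F(h^{-1})=\overline{F(h)}$, and
\begin{equation}\label{eq:inverse}
F(h)F(h^{-1})=\begin{cases}d+1&\text{if $h$ is scalar,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:overlaps}
If the phases of a $G$-covariant SIC are roots of unity, then so is $F(h)$ for every non-scalar $h\in\Gamma$. If the phases are algebraic integers, then so is every $F(h)$.
\end{lem}

\begin{proof}
The inverse of a phase is a phase, so integral phases are units. Let $\mathcal U$ be the group of roots of unity or of algebraic units, respectively. Map $G$ to $\C^\times/\mathcal U$ by sending the identity to $1$ and the class of a non-scalar $h$ to $F(h)$. If $h,h',hh'$ are non-scalar, then $F(h)F(h')/F(hh')$ is the phase of the triple $(hh'x,hx,x)$. Together with \eqref{eq:inverse}, this shows that the map is a homomorphism. It is trivial because $\C^\times/\mathcal U$ is torsion-free. For scalar $h$, the number $F(h)$ is $t$ times a root of unity.
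\end{proof}

\section{Reducing a SIC modulo a prime}\label{sec:reduction}

Let $p$ be a prime dividing $d$, and write $d=qd'$, where $q$ is a power of $p$ and $p\nmid d'$. Fix a valuation ring $\cO$ of $\C$ whose maximal ideal $\fp$ contains $p$. Then $\cO$ contains all algebraic integers, and $\Bbbk=\cO/\fp$ is algebraically closed of characteristic $p$. A root of unity is congruent to $1$ modulo $\fp$ if and only if its order is a power of $p$.

The aim of this section is the following congruence.

\begin{thm}\label{thm:congruence}
Let $\cL$ be a $G$-covariant SIC whose phases are algebraic integers. Suppose that $G$ is abelian and its Sylow $p$-subgroup is isomorphic to $\Z_q^2$. Then there is $z\in\Gamma$, whose image in $G$ has order $p$, such that
\begin{equation}\label{eq:congruence}
F(zh)\equiv F(h)\pmod{\fp}\qquad\text{for all }h\in\Gamma.
\end{equation}
Moreover, there is a sign $\epsilon$ such that the phase of every triple $(zx,x,hx)$ of distinct lines is congruent to $\epsilon$ modulo $\fp$.
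\end{thm}

The idea is that, modulo $\fp$, both $F$ and $1/F$ are matrix coefficients of a $q$-dimensional module for $\Z_q^2$. This makes both of them polynomials of small degree in some direction, which is possible only if they are constant in that direction.

We need two lemmas. The first can also be deduced from the irreducibility of the variety of commuting nilpotent pairs \cite{Premet}, but we give a direct proof.

\begin{lem}\label{lem:pencil}
Let $S,T$ be commuting nilpotent endomorphisms of a $q$-dimensional $\Bbbk$-space $W$. Then there is $(\alpha,\beta)\ne(0,0)$ such that $N=\alpha S+\beta T$ satisfies $N^{\lceil q/2\rceil}=0$.
\end{lem}

\begin{proof}
Put $W_0=W$, $W_{j+1}=SW_j+TW_j$ and $h_j=\dim W_j/W_{j+1}$. By nilpotence, $h_j=0$ only if $W_j=0$. Let $i\ge1$ be least with $h_i\le1$. Then
\begin{equation}\label{eq:codim}
\dim W/W_i\ge h_0+2(i-1)\ge 2i-1,
\end{equation}
so $c:=\lceil q/2\rceil\ge i$.

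Suppose first that $W_{i+1}=0$. If $W_c=0$, then any $N$ will do. Otherwise $c=i$ and $h_i=1$, and \eqref{eq:codim} forces $q=2i$ and $h_0=1$. Now $N^i$ factors through a map $W/W_1\to W_i$ between one-dimensional spaces. This map is given by a binary form of degree $i$ in $(\alpha,\beta)$, and we take a non-trivial zero of that form.

Suppose next that $W_{i+1}\ne0$. Then $h_i=1$; let $v$ span $W_i$ modulo $W_{i+1}$. For $w\in W_{i-1}$, write $Sw\equiv a(w)v$ and $Tw\equiv b(w)v$ modulo $W_{i+1}$. Since $ST=TS$,
\[
a(w)\,Tv\equiv b(w)\,Sv\pmod{W_{i+2}}.
\]
The vectors $Sv,Tv$ span the non-zero space $W_{i+1}/W_{i+2}$, so the pairs $(a(w),b(w))$ lie in a proper subspace of $\Bbbk^2$. Choose $(\alpha,\beta)\neq(0,0)$ with $\alpha a+\beta b=0$. Then $NW_{i-1}\subseteq W_{i+1}$, and by commutativity $NW_j\subseteq W_{j+2}$ for all $j\ge i-1$. Hence
\[
N^cW\subseteq N^{c-i+1}W_{i-1}\subseteq W_{2c-i+1}.
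\]
If the last space were non-zero, then $\dim W_i\ge 2c-2i+2$, and \eqref{eq:codim} would give $q\ge2c+1$. This is false, so $N^c=0$.
\end{proof}

We identify a function $\F_p^2\to\Bbbk$ with the unique polynomial $f(a,b)$ of degree at most $p-1$ in each variable which represents it. Its partial derivatives are denoted by $\partial_1f$ and $\partial_2f$.

\begin{lem}\label{lem:poly}
Let $\partial$ be a non-zero $\Bbbk$-linear combination of $\partial_1$ and $\partial_2$. Let $\mathcal P$ be the space of functions $f\colon\F_p^2\to\Bbbk$ of total degree at most $p-1$ with $\partial^{\lceil p/2\rceil}f=0$. Then there is a non-zero $v\in\F_p^2$ with the following property: if $f,g\in\mathcal P$ and $fg=1$ as functions, then $f$ is invariant under translation by $v$.
\end{lem}

\begin{proof}
After scaling $\partial$ and possibly exchanging the variables, we have $\partial=\partial_2-\lambda\partial_1$. In the coordinates $y=a+\lambda b$ and $b$, this is differentiation with respect to $b$. Thus $f$ and $g$ are combinations of monomials
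\[
y^ib^j\quad\text{with}\quad i+j\le p-1,\quad j\le (p-1)/2 .
\]

If $\lambda\in\F_p$, take $v=(-\lambda,1)$. On a line where $y$ is constant, $fg$ is a polynomial in $b$ of degree at most $p-1$ which equals $1$ at $p$ points. It is therefore the polynomial $1$, and both factors are constant on the line.

If $\lambda\notin\F_p$, then $y$ takes $p^2$ distinct values on $\F_p^2$, and there $b=(y^p-y)/(\lambda^p-\lambda)$. After this substitution, $f$ and $g$ become polynomials in $y$ of degree at most
\[
\max(i+pj)\le (p-1)+\frac{(p-1)^2}{2}=\frac{p^2-1}{2}.
\]
Their product has degree less than $p^2$ and equals $1$ at $p^2$ points. So $f$ is constant, and any $v$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
Let $L$ be the $\cO$-span of $\Gamma x$. It is a finitely generated torsion-free module over a valuation ring, and it spans $\C^d$, so it is free of rank $d$. Put $M=L/\fp L$. By Lemma~\ref{lem:overlaps}, the functional $\ip{\cdot}{x}$ maps $L$ into $\cO$. It induces $\varphi\colon M\to\Bbbk$, and $\varphi(hx)$ is the residue of $F(h)$.

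Since $G$ is abelian, $\Gamma$ is nilpotent. Write $\Gamma=\Gamma_p\times\Gamma'$, where $\Gamma_p$ is the Sylow $p$-subgroup, and correspondingly $G=G_p\times G'$. The scalars in $\Gamma_p$ are congruent to $1$, so $\Gamma_p$ acts on $M$ through $G_p$, and this action commutes with that of $\Gamma$.

An element of the centre of $\Gamma'$ commutes with $\Gamma$, which spans $M_d(\C)$, so it is scalar. Hence the commutator pairing on $G'$ is non-degenerate. It remains so modulo $\fp$, because its values have order prime to $p$. Therefore $\Gamma'$ acts on $M$ through a twisted group algebra of $G'$ which is semisimple, has centre $\Bbbk$ and has dimension $d'^2$. This algebra is $M_{d'}(\Bbbk)$. It follows that, as a $\Bbbk G_p$-module,
\[
M\cong W^{\oplus d'}\quad\text{with}\quad\dim W=q .
\]

Let $A,B\in\Gamma_p$ represent a pair of generators of $G_p\cong\Z_q^2$. Consider the truncated logarithm
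\[
\Lambda(y)=\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j}(y-1)^j\in\F_p[y].
\]
The operators $S=\Lambda(A)$ and $T=\Lambda(B)$ on $W$ commute and are nilpotent, so any product of $q$ of them vanishes. Choose $\alpha,\beta$ by Lemma~\ref{lem:pencil}, and put $m=q/p$. In characteristic $p$ we have $S^m=\Lambda(A^m)$ and $T^m=\Lambda(B^m)$. Since $m\lceil p/2\rceil\ge\lceil q/2\rceil$, the following relations hold on $W$, and hence on $M$:
\begin{equation}\label{eq:relations}
\begin{aligned}
\Lambda(A^m)^i\Lambda(B^m)^{p-i}&=0\qquad(0\le i\le p),\\
\bigl(\alpha^m\Lambda(A^m)+\beta^m\Lambda(B^m)\bigr)^{\lceil p/2\rceil}&=0 .
\end{aligned}
\end{equation}

For $h\in\Gamma$ define $f_h\colon\F_p^2\to\Bbbk$ by
\[
f_h(a,b)=\varphi(A^{ma}B^{mb}hx).
\]
On such functions $A^m$ and $B^m$ act as translation by $1$ in the first and second variable. On polynomials of degree at most $p-1$ in one variable, the truncated logarithm of translation by $1$ is the derivative, by Taylor's formula. So \eqref{eq:relations} says that $f_h$ has total degree at most $p-1$ and is annihilated by $(\alpha^m\partial_1+\beta^m\partial_2)^{\lceil p/2\rceil}$. That is, $f_h$ lies in a space $\mathcal P$ as in Lemma~\ref{lem:poly}, which does not depend on $h$.

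Since $d+1\equiv1\pmod\fp$, equation \eqref{eq:inverse} gives
\[
f_h(a,b)\,f_{h^{-1}}(-a,-b)=1\qquad\text{for all }(a,b)\in\F_p^2 .
\]
The second factor also lies in $\mathcal P$. By Lemma~\ref{lem:poly}, all the $f_h$ are invariant under one non-zero translation $(a_0,b_0)$. Then $z=A^{ma_0}B^{mb_0}$ satisfies \eqref{eq:congruence}.

Finally, the phase of $(zx,x,hx)$ is
\[
F(z)F(h^{-1})F(z^{-1}h)\equiv F(1)F(h^{-1})F(h)\equiv t\pmod\fp,
\]
and $t\equiv\pm1$ because $t^2\equiv1$.
\end{proof}

\begin{cor}\label{cor:odd}
Let $\cL$ be a $G$-covariant SIC whose phases are roots of unity, where $G$ is abelian. If the Sylow $p$-subgroup of $G$ is isomorphic to $\Z_q^2$ for some odd prime $p$ dividing $d$, then $d=3$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:congruence}, the phases of the triples $(zx,x,hx)$, multiplied by $\epsilon$, are roots of unity congruent to $1$ modulo $\fp$. So they have $p$-power order, and Lemma~\ref{lem:pair}(i) applies.
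\end{proof}

\section{Weyl--Heisenberg SICs with phases of finite order}\label{sec:WH}

We can now prove our main result.

\begin{thm}\label{thm:main}
If all phases of a Weyl--Heisenberg SIC in $\C^d$ are roots of unity, then $d\in\{2,3\}$. In particular, no Weyl--Heisenberg SIC with $d>3$ is roux.
\end{thm}

Both dimensions occur: the doubly transitive SICs in $\C^2$ and $\C^3$ are Weyl--Heisenberg SICs and are roux \cite{IM,Zhu}. Dimension $8$ needs a separate argument, which we postpone to Proposition~\ref{prop:eight}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d$ has an odd prime divisor, then $d=3$ by Corollary~\ref{cor:odd}. Otherwise we apply Theorem~\ref{thm:congruence} with $p=2$. The phases of the triples $(zx,x,hx)$ then have $2$-power order, so $d\in\{2,8\}$ by Lemma~\ref{lem:pair}(ii). Proposition~\ref{prop:eight} excludes $d=8$.
\end{proof}

\begin{cor}\label{cor:CM}
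Suppose that $d>3$ and that the phases of a Weyl--Heisenberg SIC in $\C^d$ are algebraic integers. Then some phase has a Galois conjugate off the unit circle. Hence the phases are not contained in any CM field, and in particular not in any cyclotomic field.
\end{cor}

\begin{proof}
By Kronecker's theorem, an algebraic integer whose conjugates all have modulus $1$ is a root of unity. In a CM field, every conjugate of an element of modulus $1$ again has modulus $1$.
\end{proof}

\begin{prop}\label{prop:eight}
There is no Weyl--Heisenberg SIC in $\C^8$ all of whose phases are roots of unity.
\end{prop}

\begin{proof}
Suppose that there is one, so that $t=3$, and take $p=2$. Write $G=\Z_8^2$ additively, put $U_{(a,b)}=X^aZ^b$, and define $[g,\gamma]$ by $U_gU_\gamma=[g,\gamma]U_\gamma U_g$. Let $e\in G$ be the image of the element $z$ of Theorem~\ref{thm:congruence}, and let $e'$ be another involution of $G$. The matrices $U_e,U_{e'}$ are commuting Hermitian involutions. Choose $E=\pm U_e$ with $F(E)=1$, and write $x=x_++x_-$, where $Ex_\pm=\pm x_\pm$. Then $\|x_-\|=1$. Put
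\[
H=\{g\in G:[g,e]=1\},\qquad K=H/\langle e\rangle\cong\Z_4^2 .
\]
The pairing $[\cdot,\cdot]$ is non-degenerate on $K$.

\medskip\noindent\emph{Step 1: Fourier identities.}
Define $b(g)=F(U_gE)\overline{F(U_g)}$. Then $b(0)=b(e)=3$ and $b(g+e)=\overline{b(g)}$, while $b(-g)=\overline{b(g)}$ for $g\in H$. For $g\notin\langle e\rangle$, Lemma~\ref{lem:overlaps} and \eqref{eq:congruence} show that $b(g)$ is a root of unity of $2$-power order. In particular,
\begin{equation}\label{eq:even}
2\re b(g)\in\fp .
\end{equation}

Apply the identity $\sum_gU_gYU_g^{-1}=8\tr(Y)I$ with $Y=(U_\gamma Ex)x^*$ to the vector $x$, and take the inner product with $U_\gamma x$. This gives $\sum_g[g,\gamma]b(g)=8b(\gamma)$. Adding the equations for $\gamma$ and $\gamma+e$, and then pairing $g$ with $g+e$, we obtain
\begin{align}
4\re b(\gamma)&=\sum_{g\in K}[g,\gamma]\re b(g)&&(\gamma\in H),\label{eq:F1}\\
4\re b(\gamma)&=i\sum_{g\in K}[g,\gamma]\im b(g)&&(\gamma\notin H).\label{eq:F2}
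\end{align}
In each sum the summand depends only on the class of $g$ in $K$.

For $g\in K$ let $\beta(g)=|\ip{U_gx_-}{x_-}|^2=\frac14|F(U_g)-F(U_gE)|^2$. Then $\re b(g)=1-2\beta(g)+4\delta_{g,0}$, and \eqref{eq:F1} becomes
\begin{equation}\label{eq:beta}
4\beta(\gamma)=\sum_{g\in K}[g,\gamma]\beta(g)\qquad(\gamma\in K).
\end{equation}
In particular $\sum_{g\ne0}\beta(g)=3$. Let
\[
D=\{g\in K:0<\beta(g)<1\}=\{g\in K:\im b(g)\ne0\}.
\]
A non-real root of unity of $2$-power order has trace $0$ over $\Q$. So averaging $\sum_{g\ne0}\beta(g)=3$ over Galois conjugates gives
\begin{equation}\label{eq:count}
|\{g\in K\setminus\{0\}:\beta(g)=1\}|+\tfrac12|D|=3 .
\end{equation}
By \eqref{eq:F2} and the orthogonality of characters,
\begin{equation}\label{eq:parseval}
\sum_{\gamma\in G\setminus H}(\re b(\gamma))^2=2\sum_{g\in D}(\im b(g))^2\le12 .
\end{equation}

\medskip\noindent\emph{Step 2: a forbidden configuration.}
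We claim that the following cannot occur: vectors $y,y'$ in opposite eigenspaces of $E$, an element $h\in2G$ with $U_hy\in\C y$, and a coset $C$ of $2G$ outside $H$, such that
\[
[h,\gamma]=\pm i\quad\text{and}\quad F(U_\gamma)=\ip{U_\gamma y}{y'}+\ip{U_\gamma y'}{y}\qquad(\gamma\in C).
\]
Indeed, $F(U_\gamma E)$ is then, up to sign, the difference of the same two terms. The sum and the difference both have modulus $1$, so
\[
w(\gamma)=\ip{U_\gamma y}{y'}\overline{\ip{U_\gamma y'}{y}}
\]
is purely imaginary on $C$. On the other hand $w(\gamma+h)=[h,\gamma]w(\gamma)=\pm iw(\gamma)$. Hence $w=0$ on $C$, so $b=\pm1$ on the $16$ elements of $C$. This contradicts \eqref{eq:parseval}.

It follows that $\beta(g)<1$ for $g\in H\setminus4G$. Otherwise $x_-$ is an eigenvector of $U_g$, and so of $U_h$ for a multiple $h$ of $g$ of order $4$. We could then take $y=x_-$, $y'=x_+$ and a coset $C$ on which $[e,\gamma]=[2h,\gamma]=-1$.

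The only remaining non-zero element of $K$ is the class of $e'$. Since $F(U_{e'})$ and $F(U_{e'}E)$ are $\pm1$, we have $\beta(e')\in\{0,1\}$.

\medskip\noindent\emph{Step 3: the case $\beta(e')=0$.}
Here $|D|=6$ by \eqref{eq:count}. We have $2K=\{0,e',c,c'\}$, where $2c=e$ in $G$ and $c'=c+e'$. On the $(-1)$-eigenspace of $E$, the matrices $U_c,U_{c'}$ are scalar multiples of commuting Hermitian involutions $J,J'$. Choose their signs so that $\ip{Jx_-}{x_-}$ and $\ip{J'x_-}{x_-}$ are non-negative. Since $\beta(e')=0$,
\[
0\le\ip{(I-J)(I-J')x_-}{x_-}=1-\sqrt{\beta(c)}-\sqrt{\beta(c')} .
\]
Neither $\beta(c)$ nor $\beta(c')$ is $1$, so $\beta(c)+\beta(c')<1$.

By \eqref{eq:beta}, the sum of $\beta$ over a coset of $2K$ has the form $1\pm\beta(c)\pm\beta(c')$, which is positive. So each of the three non-trivial cosets contains a pair $\pm g_j$ of elements of $D$. These pairs exhaust $D$. Hence $\beta(c)=\beta(c')=0$ and $\beta(g_j)=\frac12$, that is, $b(g_j)=\pm i$. Now \eqref{eq:F2} reads
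\[
2\re b(\gamma)=\sum_{j=1}^3\pm\im[g_j,\gamma]\qquad(\gamma\notin H).
\]
Two of the $g_j$ lie in $H\setminus2G$. They satisfy $4g_j=e$, so $\im[g_j,\gamma]=\pm1/\sqrt2$. The third has order $4$ in $G$, and we may choose $\gamma\notin H$ for which its pairing with $\gamma$ is $\pm i$. Then $2\re b(\gamma)$ is $\pm1$ or $\pm1\pm\sqrt2$, contrary to \eqref{eq:even}.

\medskip\noindent\emph{Step 4: the case $\beta(e')=1$.}
Here $|D|=4$. The joint eigenspaces $V_1,\dots,V_4$ of $E$ and $U_{e'}$ have dimension $2$ and are permuted regularly by $G/2G$. Since $x_-$ is an eigenvector of $U_{e'}$, we may number them so that $E=1$ on $V_1\oplus V_2$ and
\[
x=y_1+y_2+y_3,\qquad y_j\in V_j,\quad y_3=x_- .
\]
Let $\eta_j$ be the eigenvalue of $U_{e'}$ on $V_j$, so that $\eta_1=-\eta_2$.

For $g\in2G\setminus4G$ put $n_j(g)=\ip{U_gy_j}{y_j}$. Since $|F|=1$ on the coset $g+4G$, we have $|n_1(g)\pm n_2(g)\pm n_3(g)|=1$ for all signs. So the three numbers $n_j(g)$ are pairwise orthogonal as vectors in the real plane, and their squared moduli sum to $1$. Representatives of the three non-trivial cosets of $4G$ in $2G$ act on each $V_j$ as scalar multiples of three anticommuting Hermitian involutions, that is, of the Pauli matrices. Hence the sum of $|n_j(g)|^2$ over these three cosets is $\|y_j\|^4$.

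For $j=3$ we have $|n_3(g)|^2=\beta(g)<1$, and each coset gives two elements of $K$. As $|D|=4$, exactly two cosets have $n_3\ne0$. Thus
\[
D=\{g_1,\,g_1+e',\,g_2,\,g_2+e'\},\qquad\beta(g_1)+\beta(g_2)=1 ,
\]
and $|\im b|=2\sqrt{\beta(1-\beta)}$ takes a single value $s>0$ on $D$. For $k=1,2$, exactly one index $j=j_k\in\{1,2\}$ has $n_j(g_k)\ne0$. For that index $\im b(g_k)=2\im\bigl(n_j(g_k)\overline{n_3(g_k)}\bigr)$, so the pair $g_k,g_k+e'$ contributes
\[
i[g_k,\gamma]\im b(g_k)\,\bigl(1+\eta_{j_k}\eta_3[e',\gamma]\bigr)
\]
to the right side of \eqref{eq:F2}.

If $j_1\ne j_2$, then exactly one of the two pairs contributes, so $2\re b(\gamma)=\pm s$, and $s\in\fp$ by \eqref{eq:even}. But $\pm2is\,b(g_1)=b(g_1)^2-1$, which divides $2$ in the ring of algebraic integers. So $1/s\in\cO$, a contradiction.

We may therefore assume $j_1=j_2=1$. Then $n_2(g_1)=n_2(g_2)=0$, so $U_hy_2\in\C y_2$ for $h=g_1+g_2$. Note that $n_j(g)$ is a real multiple of a square root of the scalar by which $U_g^2$ acts on $V_j$. As $n_1(g_k)$ and $n_3(g_k)$ are non-zero and orthogonal, $U_{g_k}^2$ acts on $V_1$ and $V_3$ by opposite scalars. So $U_h^2$ acts on $V_1$ and $V_3$ by the same scalar. Since $2h\ne0$, it acts on $V_2$ by the opposite one.

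Let $C$ be the coset of $2G$ which exchanges $V_2$ with $V_3$, and $V_1$ with $V_4$. Then $C$ lies outside $H$, and $[2h,\gamma]=-1$ on $C$. As $x$ has no component in $V_4$, the vectors $y=y_2$ and $y'=y_3$ form the configuration forbidden in Step 2.
\end{proof}

\section{Roux SICs with other groups}\label{sec:other}

Hoggar's lines are $\Z_2^6$-covariant, so a family containing them might use groups other than $\Z_d^2$. We first allow any regular group, abelian or not, and fix the order of the phases.

\begin{thm}\label{thm:bounded}
Let $\cL$ be a $G$-covariant SIC in $\C^d$ whose phases are $r$th roots of unity. Then every prime divisor of $d$ divides $r$. Moreover:
\begin{enumerate}
\item for each $r$, only finitely many $d$ are possible;
\item if $r$ is a power of $2$, then $d\in\{2,8\}$;
\item if $r=4$ and $d>2$, then $\cL$ comes from a roux matrix for $\Z_4$ whose roux scheme is isomorphic to Hoggar's scheme.
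\end{enumerate}
\end{thm}

\begin{proof}
Choose the vectors so that $\ip{x_1}{x_i}=1$ for $i\ne1$. Then every $\ip{x_i}{x_j}$ with $i\neq j$ lies in the group $\mu_r$ of $r$th roots of unity. Consequently each element of $\Gamma$ has a scalar multiple which preserves $\Omega=\bigcup_i\mu_rx_i$.

Suppose that a prime $p$ divides $d$ but not $r$. Let $q$ be the $p$-part of $d$ and let $P$ be a Sylow $p$-subgroup of $G$. The unitary matrices which preserve $\Omega$ and represent elements of $P$ form a central extension of $P$ by $\mu_r$. A Sylow $p$-subgroup of this extension has order $q^2$ and contains no scalar other than $1$. By \eqref{eq:trace}, its fixed space has dimension $d/q^2$, which is not an integer. This proves the first assertion.

(i) Write $d+1=\Delta y^2$ with $\Delta$ square-free. If $d>2$, then $\sqrt\Delta\in\Q(\mu_r)$ by Lemma~\ref{lem:moments}, which leaves finitely many $\Delta$. For each of them, the largest prime factor of $\Delta y^2-1$ tends to infinity with $y$, by P\'olya's theorem on quadratic polynomials with distinct roots \cite{Polya}.

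(ii) Here $d$ is a power of $2$, and Lemma~\ref{lem:pair}(ii) applies.

(iii) By (ii), $d=8$. By Lemma~\ref{lem:moments}, the $62$ phases on any ordered pair of lines take the values $1,i,-1,-i$ exactly $24,16,6,16$ times. So the signature matrix, read over the group $\mu_4$, satisfies \eqref{eq:roux}. The same count applies to Hoggar's lines, so the two roux schemes have the same parameters. Any association scheme with these parameters is isomorphic to Hoggar's scheme \cite[Theorem 6.1]{GLMS}.
\end{proof}

For roux SICs we can also drop the bound on $r$. The next observation needs no symmetry at all.

\begin{prop}\label{prop:even}
If there is a roux SIC in $\C^d$ with $d>3$, then $d$ is even.
\end{prop}

\begin{proof}
Suppose that $n=d^2$ is odd, and let $r$ be the order of the group generated by the phases. By Lemma~\ref{lem:pair}(i), $r$ is even. Call a triple of lines \emph{negative} if its phase satisfies $\theta^{r/2}=-1$. Negative triples exist, every pair lies in the same number $a$ of them, and every set of four lines contains an even number of them.

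We use the standard parity count for regular two-graphs. Given a triple, count the other negative triples which contain two of its lines. If the given triple is negative, this yields $3(a-1)\equiv n-3\pmod2$, so $a$ is odd. If it is not negative, it yields $3a\equiv0\pmod 2$. Hence every triple is negative.

If $r/2$ is odd, then every $-\theta$ has odd order, contrary to Lemma~\ref{lem:pair}(i). If $4\mid r$, then every $\theta^{r/4}$ is $\pm i$, so the real number $m_{r/4}$ is $0$. By \eqref{eq:power}, the matrix $\mathsf S^{\circ r/4}$ has eigenvalues $\pm\sqrt{n-1}$. Its trace is $0$, which is impossible for odd $n$.
\end{proof}

\begin{thm}\label{thm:abelian}
Let $\cL$ be a $G$-covariant roux SIC in $\C^d$, where $G$ is abelian and $d>3$. Then $d+1$ is an odd square, and $p^2\mid d$ for every prime $p$ dividing $d$. In particular, if $d$ is a prime power or $d<288$, then $d=8$.
\end{thm}

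\begin{proof}
By Proposition~\ref{prop:even}, $d$ is even. We may take $\Gamma$ to be the full preimage of $G$ in $\mathrm{SU}(d)$, so that $|\Gamma|=d^3$. Let $R$ be the least common multiple of $d^3$ and the orders of the roots of unity $F(h)$, for $h$ non-scalar.

Suppose that a prime $\ell$ divides $R$ but not $d$. Then $F^{R/\ell}$ defines a function $f$ on $G\setminus\{0\}$ whose values are $\ell$th roots of unity, not all $1$, and $f(-g)=f(g)^{-1}$. The eigenvalues of $\mathsf S^{\circ R/\ell}$ are the sums $\widehat f(\chi)=\sum_{g\ne0}f(g)\chi(g)$, where $\chi$ runs over the characters of $G$.

By \eqref{eq:power}, these sums are roots of one quadratic polynomial over $\Q(\mu_\ell)$. The root given by the trivial character lies in $\Q(\mu_\ell)$, so both roots do. Apply the automorphism which fixes $\mu_\ell$ and inverts $\mu_{d^2}$. We obtain $\widehat f(\chi)=\widehat f(\overline\chi)$ for all $\chi$, so $f(g)=f(-g)=f(g)^{-1}$. Since $\ell$ is odd, $f=1$, a contradiction.

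So every prime divisor of $R$ divides $d$. By Lemma~\ref{lem:moments}, $t\in\Q(\mu_R)$. No prime divisor of $d+1$ ramifies in this field, so $d+1$ is a square. It is odd, and therefore $8\mid d$.

If an odd prime $p$ divided $d$ exactly once, then the Sylow $p$-subgroup of $G$ would have order $p^2$. It carries a non-degenerate commutator pairing, so it would be $\Z_p^2$, contrary to Corollary~\ref{cor:odd}.

Finally, $d=4u(u+1)$, where no odd prime divides $u$ or $u+1$ exactly once. The smallest such $u$ are $1$ and $8$, which give $d=8$ and $d=288$, and $d$ is a prime power only for $u=1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:abelian} leaves a sparse set of dimensions, beginning with $288$ and $9800$. In these dimensions Corollary~\ref{cor:odd} requires every non-trivial Sylow subgroup of $G$ of odd order to have more than two generators, which puts it outside the reach of Lemma~\ref{lem:pencil}. We also do not know whether there is a roux SIC with no regular group, for example one for $\Z_4$ in $\C^{24}$.
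\end{remark}

\end{document}
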